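\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Optimal rates for Dirichlet eigenvalues]{Optimal rates of convergence of Dirichlet eigenvalues in periodic homogenization}
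\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Periodic homogenization; Dirichlet eigenvalues; third-order homogenized tensor; Weyl law; optimal rates of convergence}
\subjclass[2020]{35B27, 35J25, 35P15, 35P20}

\begin{abstract}
We find the optimal rate of convergence of Dirichlet eigenvalues in periodic homogenization, uniformly in the index $k$.
For symmetric scalar operators with bounded measurable coefficients on Lipschitz domains, it is $O(\ep\lam_k+\ep^2\lam_k^2)$, which improves the bound $O(\ep\lam_k^{3/2})$ of Kenig, Lin, and Shen.
Both terms are needed, and the second is attained on every domain for an open and dense set of coefficients.
For systems, the same estimate holds if the third-order homogenized tensor vanishes, while an example shows that otherwise the error can be of order $\ep\lam_k^{3/2}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the speed at which Dirichlet eigenvalues converge in periodic homogenization when their index is allowed to grow.
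Fix a bounded Lipschitz domain $U\subset\R^n$, $n\ge2$. For $\ep>0$, consider
\begin{equation}\label{E-ep}
\begin{cases}
-\Div\left(A\left(\frac x\ep\right)Du\right)=\lam\, r\left(\frac x\ep\right)u\qquad&\text{ in }U,\\
u=0&\text{ on }\partial U.
\end{cases}
\end{equation}
The real symmetric matrix $A$ and the density $r$ are measurable functions on $\T^n=\R^n/\Z^n$. We assume that $\int_{\T^n}r\,dy=1$, and that $\Lambda^{-1}I\le A\le\Lambda I$ and $\Lambda^{-1}\le r\le\Lambda$ for some $\Lambda\geq1$.
Such a pair $(A,r)$ is called a {\it medium}.
The eigenvalues of \eqref{E-ep}, repeated according to multiplicity, are $\lam_1^\ep\le\lam_2^\ep\le\cdots$.

For fixed $k$, it is classical that $\lam_k^\ep$ tends to the $k$-th eigenvalue $\lam_k$ of
\begin{equation}\label{E-0}
\begin{cases}
-\Div\left(\ol A Du\right)=\lam u\qquad&\text{ in }U,\\
u=0&\text{ on }\partial U;
\end{cases}
\end{equation}
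see Kesavan \cite{Ke}, Jikov, Kozlov, Oleinik \cite{JKO}.
To define the {\it effective matrix} $\ol A$, let $v_\xi\in H^1(\T^n)$, $\xi\in\R^n$, be the mean-zero solution of the cell problem
\begin{equation}\label{cell-1}
\Div q_\xi=0\quad\text{ in }\T^n,\qquad\text{ where } q_\xi=A(\xi+Dv_\xi).
\end{equation}
With the energy density $e_\xi=q_\xi\cdot(\xi+Dv_\xi)$, one has $\ol A\xi\cdot\xi=\int_{\T^n}e_\xi\,dy$.

Our question is how $|\lam_k^\ep-\lam_k|$ depends on both $\ep$ and $k$.
The two-scale expansion of an eigenfunction $u$ leaves an error of size $\ep D^3u$ in the equation, and each derivative of $u$ costs a factor $\lam_k^{1/2}$.
This points to the rate $\ep\lam_k^{3/2}$, and the following bound is indeed the best one known to us.

\begin{thm}[{Kenig, Lin, Shen \cite[Theorem 1.1]{KLS}}]\label{thm:KLS}
Let $r\equiv1$, and let $U$ be $C^{1,1}$ or convex. Then, with $C$ independent of $\ep$ and $k$,
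\begin{equation}\label{KLS}
|\lam_k^\ep-\lam_k|\le C\ep\lam_k^{3/2}.
\end{equation}
The same holds for symmetric elliptic systems with H\"older continuous coefficients on $C^{1,1}$ domains.
\end{thm}

On Lipschitz domains, \cite{KLS} records the bound $C_\sigma\ep(1+|\log\ep|)^{1/2+\sigma}\lam_k^2$, $\sigma>0$, for H\"older continuous coefficients.
First-order corrections for fixed $k$ were studied by Santosa, Vogelius \cite{SV}, Moskow, Vogelius \cite{MV}, Prange \cite{Pr}, and Zhuge \cite{Zh}.
Armstrong, Venkatraman \cite{AV} gave expansions for confining potentials in $\R^n$, where there is no boundary.
For a string with oscillating density, Castro, Zuazua \cite{CZ} described the whole range $\lam_k\le\delta\ep^{-2}$ by ODE methods, and found that dispersion becomes visible in the frequencies $\sqrt{\lam_k^\ep}$ only when $\lam_k\sim\ep^{-4/3}$.
In contrast, \eqref{KLS} gives convergence of the frequencies for $\lam_k=o(\ep^{-1})$.
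The exponents $1$ and $4/3$ also occur in recent work on the related problem of boundary observability, by Geng, Wang, Wang \cite{GWW} and Huang, Zhuge \cite{HZ}, respectively.

\medskip

We determine the optimal bound in every dimension.
The starting point is an idea of Guo, Tran, Yu \cite{GTY} from their study of equations in non-divergence form.
Instead of estimating the error $\ep D^3u$ by its size, they solve one more cell problem and retain only its average, which is a constant third-order tensor.
This tensor decides the rate. It vanishes when a certain flux is divergence free or the coefficients are even, and it is nonzero in general.
We show that such a tensor also decides whether \eqref{KLS} can be improved.

\subsection{Main results}

For $\xi\in\R^n$, let $w_\xi\in H^1(\T^n)$ solve the second cell problem
\begin{equation}\label{cell-2}
-\Div(ADw_\xi)=e_\xi-(\ol A\xi\cdot\xi)\,r\quad\text{ in }\T^n,\qquad\int_{\T^n}rw_\xi\,dy=0.
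\end{equation}
The right-hand side belongs to $H^{-1}(\T^n)$ by \eqref{mult} below. Put
\[
B(\xi)=\int_{\T^n}ADw_\xi\cdot Dw_\xi\,dy.
\]
This is a nonnegative quartic form, and $-B$ is known as the Burnett form.
We write $\beta_-$, $\beta_+$, and $\beta$ for the minimum, the maximum, and the mean of $B(\ol A^{-1/2}\xi)$ over $|\xi|=1$.

\begin{thm}\label{thm:main1}
There is $C=C(A,r,U)$ such that, for all $\ep>0$ and $k\in\N$,
\begin{equation}\label{main}
|\lam_k^\ep-\lam_k|\le C\left(\ep\lam_k+\ep^2\lam_k^2\right).
\end{equation}
More precisely, with $\mathcal R=\ep\lam_k+\ep^4\lam_k^3$,
\begin{equation}\label{main-fine}
\beta_-\ep^2\lam_k^2-C\mathcal R\le\lam_k-\lam_k^\ep\le\beta_+\ep^2\lam_k^2+C\mathcal R.
\end{equation}
\end{thm}

The bound \eqref{main} is of smaller order than \eqref{KLS} throughout the range $1\ll\lam_k\ll\ep^{-2}$.
For instance, at $\lam_k\sim\ep^{-1}$ it gives $O(1)$ in place of $O(\ep^{-1/2})$.
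The two-sided estimate extends the threshold of \cite{CZ} to all dimensions.

\begin{cor}\label{cor:threshold}
If $\beta_->0$, then there is $\delta>0$ with the following properties.
\begin{itemize}
\item[(i)] For $(\delta\ep)^{-1}\le\lam_k\le\delta\ep^{-2}$, one has $\frac12\beta_-\ep^2\lam_k^2\le\lam_k-\lam_k^\ep\le2\beta_+\ep^2\lam_k^2$.
\item[(ii)] Let $k=k(\ep)$ satisfy $\lam_k\le\delta\ep^{-2}$. Then $\sqrt{\lam_k^\ep}-\sqrt{\lam_k}\to0$ as $\ep\to0$ if and only if $\lam_k=o(\ep^{-4/3})$.
\end{itemize}
\end{cor}

The next theorem says that \eqref{main} is optimal at every scale below $\delta\ep^{-2}$, and that the assumption $\beta_->0$ is generic.

\begin{thm}\label{thm:main2}
{\rm(i)} Let $U=(0,1)^n$ and $r\equiv1$. There are a smooth $A$, constants $\gam,\delta>0$, and a sequence $\ep\to0$ along which
\[
\lam_k-\lam_k^\ep\ge\gam\left(\ep\lam_k+\ep^2\lam_k^2\right)\qquad\text{ for all $k$ with }\lam_k\le\delta\ep^{-2}.
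\]
{\rm(ii)} In the $L^\infty$ topology, the media with $\beta_->0$ form an open and dense set. Among the media with $r\equiv1$, those with $\beta>0$ form an open and dense set.
\end{thm}

Above the threshold, \eqref{main-fine} can be sharpened to an asymptotic formula.

\begin{thm}\label{thm:main3}
There are $\delta,C>0$ and a function $\Phi(s)=s-\beta s^2+O(s^3)$, analytic near $0$ and depending only on the medium, such that
\begin{equation}\label{asymp}
\left|\lam_k^\ep-\ep^{-2}\Phi(\ep^2\lam_k)\right|\le C\lam_k^{1/2}\log^2(2+\lam_k)\qquad\text{ whenever }\lam_k\le\delta\ep^{-2}.
\end{equation}
In particular, if $\sigma>0$ and $\ep^{-4/3-\sigma}\le\lam_k=o(\ep^{-2})$, then
\[
\lam_k^\ep=\lam_k-(\beta+o(1))\,\ep^2\lam_k^2.
\]
\end{thm}

We finally turn to systems, with $r\equiv1$ and $u$ taking values in $\R^m$.
The entries $a_{ij}$ of $A$ are now bounded measurable $m\times m$ matrices with $a_{ij}^T=a_{ji}$ and $a_{ij}p_j\cdot p_i\ge\Lambda^{-1}\sum_j|p_j|^2$ for all $p_1,\ldots,p_n\in\R^m$.
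The corrector $v_\xi$ is the mean-zero $m\times m$ matrix solving $(a_{ij}P_j)_{y_i}=0$ in $\T^n$, where $P_j=\xi_jI+(v_\xi)_{y_j}$.
With $F_\xi=\xi_ia_{ij}P_j$, the effective symbol and the third-order tensor are
\[
\ol A(\xi)=\int_{\T^n}F_\xi\,dy,\qquad c(\xi)=\int_{\T^n}\left(F_\xi^Tv_\xi-v_\xi^TF_\xi\right)dy.
\]

\begin{thm}\label{thm:main4}
{\rm(i)} If $c\equiv0$, then \eqref{main} holds. This is the case if $A(-y)=A(y)$.

{\rm(ii)} For $n=m=2$, there are a smooth $A$, an equilateral triangle $U$, and $\gam>0$ such that, for infinitely many $k$,
\[
\liminf_{\ep\to0}\frac{\lam_k-\lam_k^\ep}{\ep}\ge\gam\lam_k^{3/2}.
\]
\end{thm}

Thus, for systems on Lipschitz domains, the exponent $3/2$ cannot be lowered. We have no such example with smooth boundary.

\begin{rem}\label{rem:nondiv}
Suppose that $-a_{ij}\partial_{y_iy_j}$ has invariant measure $r$ and $(a_{ij}r)_{y_i}=0$, as in \cite[Theorem 1.5(b)]{GTY}.
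Its eigenvalue problem is then \eqref{E-ep} with $A=r\,(a_{ij})$, so Theorems \ref{thm:main1} and \ref{thm:main3} apply to it.
\end{rem}

\begin{rem}
The facts about $\R^n$ that we use are known.
See Conca, Orive, Vanninathan \cite{COV} for the absence of a cubic term and the sign of the quartic term, and Birman, Suslina \cite{BS} for the tensor $c$.
The new difficulty is the boundary.
Cutting off the corrector near $\partial U$ costs about $\ep\int_{\partial U}|Du|^2$, which on the span of the first $k$ eigenfunctions is again of order $\ep\lam_k^{3/2}\int_U|u|^2$.
We therefore make no cutoff.
We compare the two quadratic forms in $\R^n$ through a map that enlarges supports by $O(\ep)$, and we pay only for moving the boundary by this amount.
A local filter absorbs the error of the comparison, and this works because the error has no cubic part.

Comparison on enlarged domains goes back to Weinberger \cite{We} for finite differences.
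Related transfer maps appear in Burago, Ivanov, Kurylev \cite{BIK}, and Lemma \ref{lem:W} is in the spirit of Strang, Fix \cite{SF}.
\end{rem}

\subsection{Organization of the paper}
Section \ref{sec:main} contains the proofs of Theorem \ref{thm:main1} and Corollary \ref{cor:threshold}.
Section \ref{sec:opt} deals with optimality, that is, with Theorems \ref{thm:main2} and \ref{thm:main3}.
Systems are treated in Section \ref{sec:sys}.

\subsection*{Notations}
We write $Y=(0,1)^n$ and $Y^*=[-\pi,\pi]^n$, and we sum over repeated indices. Functions may be complex valued.
For a bounded open set $V$, we denote the eigenvalues of \eqref{E-ep} and \eqref{E-0} on $V$ by $\lam_k^\ep(V)$ and $\lam_k(V)$, and set
\[
V^\rho=\{x:\dist(x,V)<\rho\},\qquad V_\rho=\{x\in V:\dist(x,\partial V)>\rho\}.
\]
The positive constants $C,\gam,\delta$ may change from line to line, and depend only on the medium and $U$.

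\section{Proofs of Theorem \ref{thm:main1} and Corollary \ref{cor:threshold}}\label{sec:main}

\subsection{The dispersion relation}

For $\eta\in Y^*$, let $H_\eta$ be the space of $f\in H^1_{\rm loc}(\R^n)$ with $f(y+z)=e^{i\eta\cdot z}f(y)$ for all $z\in\Z^n$.
On $H_\eta$ we use
\[
\langle f,g\rangle=\int_Yrf\ol g\,dy,\quad E(f)=\int_YADf\cdot D\ol f\,dy,\quad Q_\lam(f)=E(f)-\lam\|f\|^2,
\]
where $\|f\|^2=\langle f,f\rangle$.
Let $\mu(\eta)$ be the lowest eigenvalue of $E$ on $H_\eta$.
By comparison with the Laplacian, $\mu(\eta)\ge\Lambda^{-2}|\eta|^2$, and all other eigenvalues are at least $\Lambda^{-2}\pi^2$.

At $\eta=0$ the eigenvalue $0$ is simple.
By analytic perturbation theory (see \cite{CV} and \cite[Chapter VII]{Ka}), $\mu$ is analytic near $0$ and has an eigenfunction $\Psi_\eta$ with $\|\Psi_\eta\|=1$ and
\begin{equation}\label{Psi}
\Psi_\eta(y)=e^{i\eta\cdot y}\sum_\al\psi_\al(y)\eta^\al,\qquad\psi_0=1,\qquad\|\psi_\al\|_{H^1(\T^n)}\le C^{|\al|}.
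\end{equation}
We derive the following known expansion by the averaging argument of \cite{GTY}. It is valid for $n=1$ as well.

\begin{lem}\label{lem:mu}
As $\eta\to0$, we have $\mu(\eta)=\ol A\eta\cdot\eta-B(\eta)+O(|\eta|^6)$.
\end{lem}

\begin{proof}
Fix a unit vector $\xi$ and drop it from the subscripts.
The corrector $v$ is bounded by the De Giorgi--Nash--Moser theorem.
Testing \eqref{cell-1} with $v|f|^2$, first for smooth $f$, gives
\begin{equation}\label{mult}
\int_{\T^n}|Dv|^2|f|^2\,dy\le C\|f\|^2_{H^1(\T^n)}.
\end{equation}
So multiplication by $v$ is bounded on $H^1(\T^n)$, and $e\in H^{-1}(\T^n)$.

Up to a constant factor, we may therefore write
\begin{equation}\label{factor}
\Psi_{t\xi}=\exp\big(it(\xi\cdot y+v)\big)\,g,\qquad g=1+tg_1+t^2g_2+\cdots\quad\text{ in }H^1(\T^n),
\end{equation}
with $\int rg_j\,dy=0$ for $j\ge1$.
Since $\Div q=0$, the eigenvalue equation becomes
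\[
-\Div(ADg)-2it\,q\cdot Dg+t^2eg=\mu(t\xi)\,rg\qquad\text{ in }\T^n.
\]
Write $\mu(t\xi)=\mu_2t^2+\mu_3t^3+\cdots$.
The terms of order $t$ give $g_1=0$. Those of order $t^2$ give $\mu_2=\ol A\xi\cdot\xi$ and $g_2=-w$.
Averaging the terms of order $t^3$, we get
\[
\mu_3=2i\int_{\T^n}q\cdot Dw\,dy=0.
\]
In the setting of Remark \ref{rem:nondiv}, this integral is the cubic form $c^{kl}_j\xi_j\xi_k\xi_l$ of \cite{GTY}.
Averaging the terms of order $t^4$ and using \eqref{cell-2}, we get $\mu_4=-\int ew\,dy=-B(\xi)$.
Finally, complex conjugation shows that $\mu$ is even, so $\mu_5=0$.
\end{proof}

\subsection{Comparison of two media}

For $u\in H^1(\R^n)$ with compact support, define
\[
u_\eta(y)=\sum_{z\in\Z^n}e^{i\eta\cdot z}u(y-z)\in H_\eta.
\]
By Parseval's identity,
\begin{equation}\label{Parseval}
\int_{\R^n}\left(ADu\cdot D\ol u-\lam r|u|^2\right)dy=\frac1{(2\pi)^n}\int_{Y^*}Q_\lam(u_\eta)\,d\eta.
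\end{equation}

\begin{lem}\label{lem:W}
Let $\Theta_\eta\in H_\eta$ depend smoothly on $\eta$ near $0$, as an element of $H^1_{\rm loc}(\R^n)$.
Then there is a compactly supported $W\in H^1(\R^n)$ such that $\|W_\eta-\Theta_\eta\|_{H^1(Y)}\le C|\eta|^6$ near $0$.
\end{lem}

\begin{proof}
Take $\zeta\in C_c^\infty(\R^n)$ with $\sum_z\zeta(\cdot-z)=1$. Then $(\zeta f)_\eta=f$ for every $f\in H_\eta$.
Taylor's formula in the local coordinates $\sin\eta=(\sin\eta_1,\ldots,\sin\eta_n)$ gives
\[
\zeta\Theta_\eta=\sum_{|\al|\le5}(\sin\eta)^\al G^\al+O(|\eta|^6)\qquad\text{ in }H^1(\R^n),
\]
where all terms vanish outside the support of $\zeta$.
Hence $\Theta_\eta=\sum_{|\al|\le5}(\sin\eta)^\al G^\al_\eta+O(|\eta|^6)$ in $H^1(Y)$.
Since $e^{i\eta\cdot z}G_\eta=(G(\cdot+z))_\eta$, the last sum equals $W_\eta$ for a finite linear combination $W$ of translates of the $G^\al$.
\end{proof}

Fix the function $W$ that corresponds to $\Theta_\eta=\Psi_\eta$. Note that $W_\eta$ is defined and bounded in $H^1(Y)$ for all $\eta\in Y^*$.
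We also fix the trigonometric polynomial
\[
s(\eta)=\ol A\sigma\cdot\sigma+\sum_{j=1}^n(1-\cos\eta_j)^3,\qquad\text{ where }\sigma_j=\sin\eta_j+\tfrac16\sin^3\eta_j.
\]
As $\sigma_j=\eta_j+O(\eta_j^5)$, we have $s(\eta)=\ol A\eta\cdot\eta+O(|\eta|^6)$. Moreover, $s(\eta)$ is comparable to $|\eta|^2$ on $Y^*$.

\begin{lem}\label{lem:fiber}
There are $C_1,\delta>0$ such that the functions
\[
p_+(s)=s-\beta_-s^2+C_1s^3,\qquad p_-(s)=\frac{s}{1+\beta_+s+C_1s^2}
\]
are positive for $s>0$, and for all $0\le\lam\le\delta$, $\eta\in Y^*$, and $f\in H_\eta$,
\begin{align}
Q_\lam(W_\eta)&\le p_+(s(\eta))-\lam,\label{fiber-up}\\
Q_\lam(f)&\ge\big(p_-(s(\eta))-\lam\big)\,|\langle f,W_\eta\rangle|^2.\label{fiber-low}
\end{align}
\end{lem}

\begin{proof}
Write $s=s(\eta)$ and $b=\langle f,W_\eta\rangle$.
Suppose first that $s\le s_0$, where $s_0$ is a small constant. By Lemma \ref{lem:mu},
\[
s-\beta_+s^2-Cs^3\le\mu(\eta)\le s-\beta_-s^2+Cs^3.
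\]
Since $Q_\lam(W_\eta)=\mu(\eta)-\lam+O(s^3)$, we obtain \eqref{fiber-up}.

Next, decompose $f=a\Psi_\eta+f^\perp$ orthogonally. The spectral gap gives, for small $\delta$,
\[
Q_\lam(f)\ge(\mu(\eta)-\lam)|a|^2+\gam\|f^\perp\|^2.
\]
We have $\left||a|^2-|b|^2\right|\le Cs^3\|f\|^2$, and consequently $\|f\|^2\le2(|b|^2+\|f^\perp\|^2)$ if $s_0$ is small.
After absorbing the multiples of $s^3\|f^\perp\|^2$, we are left with
\[
Q_\lam(f)\ge\big(s(1-\tau)-\lam\big)|b|^2,\qquad\text{ where }\tau=\beta_+s+Cs^2\le\tfrac12.
\]
Because $(1-\tau)^{-1}\le1+\tau+2\tau^2$, this implies \eqref{fiber-low} for all large $C_1$.

Now let $s\ge s_0$.
Then $Q_\lam(W_\eta)+\lam\le C\le p_+(s)$ for large $C_1$.
Also, $Q_\lam(f)\ge(\Lambda^{-2}|\eta|^2-\delta)\|f\|^2\ge\gam|b|^2$ for small $\delta$, while $p_-(s)\le1/(C_1s_0)\le\gam$ for large $C_1$.
\end{proof}

The functions $p_\pm$ are far apart unless $s$ is small. The next lemma provides a polynomial filter that compensates for this.

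\begin{lem}\label{lem:filter}
Let $p,\wt p\in C^\infty([0,S])$ be positive on $(0,S]$, with $p(0)=\wt p(0)=0$ and $p'(0)=\wt p\,'(0)=1$.
Then there are a real polynomial $\theta$ and $\delta>0$ such that, for each $t\in[0,\delta]$ and some $\kappa=\kappa(t)>0$,
\[
\theta(s)^2\big(\wt p(s)-\wt p(t)\big)\le\kappa\big(p(s)-p(t)\big)\qquad\text{ for all }s\in[0,S].
\]
\end{lem}

\begin{proof}
The divided differences $\frac{p(s)-p(t)}{s-t}$ and $\frac{\wt p(s)-\wt p(t)}{s-t}$ are smooth on $[0,S]^2$.
They are positive for $t=0$, hence on $[0,S]\times[0,\delta]$ for some $\delta>0$.
On this rectangle, the quotient $G(s,t)=\frac{\wt p(s)-\wt p(t)}{p(s)-p(t)}$ thus satisfies $|\partial_s\log G|\le C$.

Take $\theta(s)=(1-\frac s{2S})^j$ with an integer $j\ge CS$. Then $\theta^2G(\cdot,t)$ is nonincreasing.
With $\kappa=\theta(t)^2G(t,t)$, the numbers $\theta(s)^2G(s,t)-\kappa$ and $p(s)-p(t)$ have opposite signs. Their product is therefore nonpositive, which is the claim.
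\end{proof}

We can now compare the spectra. No regularity of the boundary is needed at this stage.

\begin{prop}\label{prop:compare}
There are $R,C,\delta>0$, depending only on the medium, such that for every bounded open set $V$, every $\ep>0$, and every $k$,
\begin{align}
\lam_k^\ep(V^{R\ep})&\le\ell-\beta_-\ep^2\ell^2+C\ep^4\ell^3&&\text{ if }\ell=\lam_k(V)\le\delta\ep^{-2},\label{comp-1}\\
\lam_k(V^{R\ep})&\le\ell+\beta_+\ep^2\ell^2+C\ep^4\ell^3&&\text{ if }\ell=\lam_k^\ep(V)\le\delta\ep^{-2}.\label{comp-2}
\end{align}
\end{prop}

\begin{proof}
By scaling, we may take $\ep=1$.
Consider the media $(A,r)$ and $(\ol A,1)$ in either order, and mark the objects of the second one with a tilde.
They have the same effective matrix, and hence the same $s(\eta)$.
Apply Lemma \ref{lem:filter} with $p=p_-$, $\wt p=\wt p_+$, and $S=\max s$.

\medskip
\noindent{\bf Step 1.} We construct the transfer map.
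For compactly supported $u\in H^1(\R^n)$,
\[
\langle u_\eta,W_\eta\rangle=\sum_{z\in\Z^n}e^{-i\eta\cdot z}\int_{\R^n}r(y)u(y)\ol{W(y-z)}\,dy.
\]
Define numbers $b_z$ and a function $Ju$ by
\[
\sum_ze^{-i\eta\cdot z}b_z=\theta(s(\eta))\langle u_\eta,W_\eta\rangle,\qquad Ju=\sum_zb_z\wt W(\cdot-z).
\]
The functions $W,\wt W$ have compact support, and $\theta(s(\eta))$ is a trigonometric polynomial.
So there is a fixed $R$ such that $J$ maps $H_0^1(V)$ linearly into $H_0^1(V^R)$ for every $V$.
By construction,
\begin{equation}\label{J}
(Ju)_\eta=\theta(s(\eta))\langle u_\eta,W_\eta\rangle\wt W_\eta.
\end{equation}

\medskip
\noindent{\bf Step 2.}
Let $t>0$ be small, and write $s=s(\eta)$. By \eqref{J} and Lemmas \ref{lem:fiber} and \ref{lem:filter},
\begin{align*}
\wt Q_{\wt p(t)}\big((Ju)_\eta\big)&\le\theta(s)^2\big(\wt p(s)-\wt p(t)\big)|\langle u_\eta,W_\eta\rangle|^2\\
&\le\kappa\big(p(s)-p(t)\big)|\langle u_\eta,W_\eta\rangle|^2\le\kappa\,Q_{p(t)}(u_\eta).
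\end{align*}
Let $\ell$ be the $k$-th eigenvalue of the first medium on $V$, and suppose that $\ell<p(t)$.
Then the form \eqref{Parseval} with $\lam=p(t)$ is negative definite on a $k$-dimensional subspace $X\subset H_0^1(V)$.
Integrating the last display in $\eta$, we see that $J$ is injective on $X$, and that the form of the second medium with $\lam=\wt p(t)$ is negative definite on $JX$.
Let $p(t)\downarrow\ell$. By the min-max principle, the $k$-th eigenvalue of the second medium on $V^R$ is at most
\[
\wt p\big(p^{-1}(\ell)\big)=\ell+(\beta_+-\wt\beta_-)\ell^2+O(\ell^3),
\]
where $p^{-1}$ is the local inverse at $0$.
Since $B\equiv0$ for the constant medium, the two orders give \eqref{comp-1} and \eqref{comp-2}.
\end{proof}

\subsection{Moving the boundary}

\begin{lem}\label{lem:domain}
For all small $\rho>0$ and all $k$, we have $\lam_k(U_\rho)\le(1+C\rho)\lam_k(U^\rho)$.
\end{lem}

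\begin{proof}
Patch together the inward axis directions of the Lipschitz charts of $\partial U$ with a partition of unity.
This gives $X\in C_c^\infty(\R^n,\R^n)$ such that
\[
\dist\big(x+tX(x),\R^n\setminus U\big)\ge\gam t\qquad\text{ for $x\in\ol U$ and small }t>0.
\]
With $t=4\rho/\gam$, the map $T(x)=x+tX(x)$ is a diffeomorphism of $\R^n$ with $|DT-I|\le C\rho\le\frac12$, and so $T(U^\rho)\subset U_\rho$.
Composition with $T^{-1}$ maps $H_0^1(U^\rho)$ injectively into $H_0^1(U_\rho)$, and it increases the Rayleigh quotient of \eqref{E-0} by a factor of at most $1+C\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
The min-max principle gives $C^{-1}\lam_k\le\lam_k^\ep\le C\lam_k$.
This implies both estimates when $\ep^2\lam_k\ge\delta$, for any fixed $\delta>0$.
We thus assume that $\ep^2\lam_k$ is small. Then $\ep$ is small too, because $\lam_k\ge\lam_1$.

Apply \eqref{comp-1} to $V=U_{R\ep}$.
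Here $V^{R\ep}\subset U$, and $\lam_k\le\ell\le(1+C\ep)\lam_k$ by Lemma \ref{lem:domain}. Therefore
\begin{equation}\label{upper}
\lam_k^\ep\le\lam_k-\beta_-\ep^2\lam_k^2+C\mathcal R.
\end{equation}
Next, Lemma \ref{lem:domain} and \eqref{comp-2} with $V=U$ give
\[
(1-C\ep)\lam_k\le\lam_k(U^{R\ep})\le\lam_k^\ep+\beta_+\ep^2(\lam_k^\ep)^2+C\ep^4\lam_k^3.
\]
By \eqref{upper}, $\ep^2(\lam_k^\ep)^2\le\ep^2\lam_k^2+C\mathcal R$.
This proves \eqref{main-fine}, and \eqref{main} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
In the range of (i) we have $\mathcal R\le2\delta\ep^2\lam_k^2$, so (i) follows from \eqref{main-fine}.
By \eqref{main},
\[
\big|\sqrt{\lam_k^\ep}-\sqrt{\lam_k}\big|\le C\big(\ep\lam_k^{1/2}+\ep^2\lam_k^{3/2}\big),
\]
which tends to $0$ if $\lam_k=o(\ep^{-4/3})$.
If instead $\ep^{4/3}\lam_k$ is bounded below along a sequence $\ep\to0$, then (i) eventually applies, and $\sqrt{\lam_k}-\sqrt{\lam_k^\ep}\ge\frac14\beta_-\ep^2\lam_k^{3/2}$ is bounded below as well.
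\end{proof}

\section{Analysis of the optimality}\label{sec:opt}

\subsection{Both terms are attained}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
(i) Let $A=\diag\{a(y_1),\ldots,a(y_n)\}$, where $a\in C^\infty(\T)$ is positive and not constant.
The variables separate, so we first study the problem on $(0,1)$; compare \cite{CZ}.
There $\ol a=(\int_\T a^{-1})^{-1}$, and for $\xi=1$ we have $v'=\ol a/a-1$ and $e_\xi=\ol a^2/a$.
As $e_\xi$ is not constant, $B(1)>0$.
After a translation, $v$ attains its minimum at $0$.
Fix $\tau\in(0,1)$ with $d=v(\tau)-v(0)>0$, and let $1/\ep\in\tau+\N$.

For small $\eta>0$, the function $\im\big(\Psi_\eta(x/\ep)/\Psi_\eta(0)\big)$ is a nonzero solution of the ODE with $\lam=\ep^{-2}\mu(\eta)$, and it vanishes at $x=0$.
By \eqref{factor}, in which $g_1=0$, it also vanishes at $x=1$ provided that
\[
\eta\left(\ep^{-1}+d\right)+\vartheta(\eta)=\pi j\qquad\text{ for some }j\in\N.
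\]
Here $\vartheta(\eta)=\arg\big(g(\tau)/g(0)\big)=O(\eta^2)$ is smooth and independent of $\ep$.
As long as $\ep j$ is small, this equation has a solution $\eta_j$ that increases with $j$, and
\[
\tfrac12\ep\pi j\le\eta_j\le\ep\pi j\left(1-\tfrac12\ep d\right).
\]
For small $\eta>0$, $\mu$ is strictly increasing and $\mu(\eta)\le\ol a\eta^2-\frac12B(1)\eta^4$.
With $\ell_j=\ol a\pi^2j^2$, the $j$-th eigenvalue on $(0,1)$ is therefore at most
\[
\ep^{-2}\mu(\eta_j)\le\ell_j-\gam\left(\ep\ell_j+\ep^2\ell_j^2\right).
\]

We return to the cube. At least $k$ multi-indices satisfy $\ell:=\ell_{j_1}+\cdots+\ell_{j_n}\le\lam_k$.
Each of them gives an eigenvalue of \eqref{E-ep} that does not exceed $\ell-\gam(\ep\ell+\ep^2\ell^2/n)$.
This expression increases with $\ell\in[0,\delta\ep^{-2}]$, and (i) follows.

\medskip

(ii) By \eqref{cell-2}, $B(\xi)=0$ exactly when $e_\xi=(\ol A\xi\cdot\xi)r$ almost everywhere.
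The function $e_\xi-(\ol A\xi\cdot\xi)r\in L^1(\T^n)$ depends continuously on $(A,r,\xi)$, and the unit sphere is compact. Hence both sets are open.

For density we change only $r$. This multiplies the operator by a scalar function, as in \cite{GTY}.
The functions $e_\xi$ do not depend on $r$, and they span a finite-dimensional space.
Every $r$ outside this space has $\beta_->0$, and such $r$ are dense.

If $r\equiv1$ is prescribed, join the given matrix to the matrix of part (i) by a segment $A_t$, $0\le t\le1$.
For $\xi=(1,0,\ldots,0)$, the function $e_\xi-\ol A_t\xi\cdot\xi\in L^1(\T^n)$ is real analytic in $t\in[0,1]$ and nonzero at $t=1$.
So $\beta>0$ for all but finitely many $t$.
\end{proof}

\subsection{A Weyl law that is uniform in $\ep$}

For small $\om>0$, let
\[
\Omega(\om)=\{\eta\in Y^*:\mu(\eta)\le\om^2\},\qquad\cN(\om)=(2\pi)^{-n}|\Omega(\om)|.
\]
Since $\mu$ is even, on each ray $\eta=t\ol A^{-1/2}\xi$, $|\xi|=1$, it is an analytic function of $t^2$.
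By Lemma \ref{lem:mu}, it equals $\om^2$ when $t^2=\om^2+B(\ol A^{-1/2}\xi)\om^4+O(\om^6)$.
Polar coordinates now give
\[
\cN(\om)=c_*\big(\om^2+\beta\om^4+O(\om^6)\big)^{n/2},\qquad c_*=(2\pi)^{-n}|\{\ol A\eta\cdot\eta\le1\}|,
\]
where the bracket is analytic in $\om^2$.
We define $\Phi$ as the inverse of this analytic function, so that $\Phi(s)=s-\beta s^2+O(s^3)$ and
\begin{equation}\label{Phi}
\cN(\om)=c_*\big(\Phi^{-1}(\om^2)\big)^{n/2}.
\end{equation}

In particular, $0\le\cN'(\om)\le C\om^{n-1}$. Also, $\sqrt\mu$ is Lipschitz near $0$.
For $L\in\N$, let $\Gamma_L=\frac{2\pi}L\Z^n$. Attaching a cube of side $2\pi/L$ to each point of $\Gamma_L$, we find that
\begin{equation}\label{lattice}
\left|\#\big(\Gamma_L\cap\Omega(\om)\big)-L^n\cN(\om)\right|\le C(L\om)^{n-1}\qquad\text{ if }L\om\ge1.
\end{equation}
Write $N^\ep(V,\lam)=\#\{k:\lam_k^\ep(V)\le\lam\}$.

\begin{lem}\label{lem:cube}
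Let $K=(0,L)^n$ with $L\in\N$. If $\om$ is small and $M=L\om\ge2$, then
\[
N^1(K,\om^2)\ge L^n\cN(\om)-CM^{n-1}\log M.
\]
\end{lem}

\begin{proof}
Since $L^n\cN(\om)\le CM^n$, we may assume that $M$ is large.

\medskip
\noindent{\bf Step 1.}
Put $\nu=\lceil(n+4)\log_2M\rceil$ and $\om'=\om-C_2\nu/L$.
Let $X$ be the space of the functions
\[
f(y)=P(y)\prod_{j=1}^n\left(1-e^{2\pi iy_j/L}\right)^\nu,
\]
where $P$ is a trigonometric polynomial with frequencies in $\Gamma_L\cap\Omega(\om')$.
We fix $C_2$ so large that every $f=\sum b_\eta e^{i\eta\cdot y}\in X$ has its frequencies in $\Gamma_L\cap\Omega(\om-1/L)$.
For large $M$ we have $\om'\ge\om/2$, and \eqref{lattice} gives
\[
\dim X\ge L^n\cN(\om)-CM^{n-1}\nu.
\]
Take $f\in X$ with $\sum|b_\eta|^2=1$, and set $u=\sum b_\eta\Psi_\eta$.
These $\Psi_\eta$ are orthogonal eigenfunctions of the periodic problem on $K$, so
\begin{equation}\label{per-u}
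\int_Kr|u|^2\,dy=L^n,\qquad\int_KADu\cdot D\ol u\,dy\le\om^2\left(1-\tfrac1M\right)^2L^n.
\end{equation}

\medskip
\noindent{\bf Step 2.} We show that $u$ is very small near $\partial K$.
The function $f$ has at most $CM^n$ frequencies, all of length at most $C_0\om$ for some constant $C_0$.
Thus $|\partial^\al f|\le CM^{n/2}(C_0\om)^{|\al|}$ for every $\al$.

Let $\Sigma=K\setminus K_h$, where $h=\lfloor(2C_0\om)^{-1}\rfloor\ge1$.
Since $f$ vanishes to order $\nu$ on each face of $K$, Taylor's formula in the normal direction improves the last bound on $\Sigma$ by the factor $(C_0\om h)^{\nu-|\al|}\le2^{|\al|-\nu}$ when $|\al|\le\nu$. Hence
\[
|\partial^\al f|\le CM^{n/2}2^{-\nu}(2C_0\om)^{|\al|}\le CM^{-2}(2C_0\om)^{|\al|}\qquad\text{ on $\Sigma$, for all }\al.
\]
By \eqref{Psi}, $u=\sum_\al\psi_\al(-i\partial)^\al f$.
We estimate this series on each unit cell of $\Sigma$, using that $\om$ is small and $D\psi_0=0$. The result is
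\[
\om\|u\|_{L^2(\Sigma)}+\|Du\|_{L^2(\Sigma)}\le C\om M^{-2}L^{n/2}.
\]

Let $\chi=\min\{1,\dist(\cdot,\partial K)/h\}$, so that $|D\chi|\le C\om$ and $\chi u\in H_0^1(K)$.
By \eqref{per-u}, $\chi u\neq0$, and the square root of its Rayleigh quotient is at most
\[
\om\,\frac{1-M^{-1}+CM^{-2}}{1-CM^{-2}}\le\om.
\]
As $f\mapsto\chi u$ is linear, we conclude that $N^1(K,\om^2)\ge\dim X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
We claim that, for $2\le\lam\le\delta\ep^{-2}$,
\begin{equation}\label{Weyl}
\left|N^\ep(U,\lam)-|U|\ep^{-n}\cN(\ep\sqrt\lam)\right|\le C\lam^{(n-1)/2}\log^2\lam.
\end{equation}

The lower bound follows Courant's argument \cite[Chapter VI]{CH}.
Let $V$ be an open set of diameter at most $C$ such that $|V\setminus V_\rho|\le C\rho$ for all $\rho>0$.
Consider the open cubes of the grids $2^j\ep\Z^n$ that lie in $V$ and have side at least $2\lam^{-1/2}$, and keep the maximal ones.
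They are disjoint, and they cover $V$ up to a set of measure $C\lam^{-1/2}$.
At most $C\log\lam$ side lengths occur.
A maximal cube of side $l$ lies within distance $2\sqrt n\,l$ of $\partial V$, so there are at most $Cl^{1-n}$ of them.
Apply Lemma \ref{lem:cube} to each cube, with $L=l/\ep$ and $\om=\ep\sqrt\lam$, and add. This yields
\begin{equation}\label{Weyl-low}
N^\ep(V,\lam)\ge|V|\ep^{-n}\cN(\ep\sqrt\lam)-C\lam^{(n-1)/2}\log^2\lam.
\end{equation}

For the upper bound, choose a cube $K_0\supset U^1$ of bounded size that is made of $\ep$-cells.
The sum $N^\ep(U,\lam)+N^\ep(K_0\setminus\ol U,\lam)$ is at most the number of periodic eigenvalues on $K_0$ that do not exceed $\lam$.
By the spectral gap, this number is the lattice count in \eqref{lattice}, where $L\ep$ is the side of $K_0$.
Subtracting \eqref{Weyl-low} for $V=K_0\setminus\ol U$ completes the proof of \eqref{Weyl}.

The estimate \eqref{asymp} is trivial for bounded $\lam_k$, so let $\lam_k$ be large.
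Use \eqref{Weyl} at $\lam=\lam_k^\ep$ and as $\lam\uparrow\lam_k^\ep$.
In view of \eqref{Phi},
\[
k=c_*|U|\big(\ep^{-2}\Phi^{-1}(\ep^2\lam_k^\ep)\big)^{n/2}+O\big(\lam_k^{(n-1)/2}\log^2\lam_k\big).
\]
For the medium $(\ol A,1)$, the same formula holds with main term $c_*|U|\lam_k^{n/2}$.
Comparing the two, we get
\[
\left|\ep^{-2}\Phi^{-1}(\ep^2\lam_k^\ep)-\lam_k\right|\le C\lam_k^{1/2}\log^2\lam_k.
\]
Since $\Phi$ is Lipschitz near $0$, this proves \eqref{asymp}.
\end{proof}

\section{Rates of convergence for systems}\label{sec:sys}

\subsection{The case $c\equiv0$}

The spaces $H_\eta$ now consist of $\C^m$-valued functions.

\begin{proof}[Proof of Theorem \ref{thm:main4}{\rm(i)}]
If $A$ is even, then $v_\xi$ is odd and $F_\xi$ is even, so $c\equiv0$.
Assume from now on only that $c\equiv0$. We put $s=\sum_j(1-\cos\eta_j)$, which is comparable to $|\eta|^2$ on $Y^*$.

\medskip
\noindent{\bf Step 1.}
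Let $\Theta_\eta=e^{i\eta\cdot y}(I+iv_\eta)$, where $v_\eta$ is the corrector in the direction $\eta$.
Then $(\Theta_\eta)_{y_j}=e^{i\eta\cdot y}(iP_j-\eta_jv_\eta)$. For $b\in\C^m$, this gives $\|\Theta_\eta b\|\ge|b|$ and
\begin{equation}\label{sys-energy}
E(\Theta_\eta b)=\big(\ol A(\eta)+ic(\eta)\big)b\cdot\ol b+O(|\eta|^4)|b|^2=\ol A(\eta)b\cdot\ol b+O(s^2)|b|^2.
\end{equation}

Given $f\in H_\eta$, let $b=\int_Ye^{-i\eta\cdot y}f\,dy$. By Fourier series,
\begin{equation}\label{sys-Poincare}
s\|f\|^2+\left(\|f\|^2-|b|^2\right)\le CE(f).
\end{equation}
Write $f=\Theta_\eta b+e^{i\eta\cdot y}g$.
The periodic function $g$ has mean zero, so $E(e^{i\eta\cdot y}g)\ge\gam\|g\|_{H^1}^2$.
By the cell problem, the cross term in $E(f)$ is $O(s)|b|\,\|g\|_{H^1}$.
Young's inequality and \eqref{sys-energy} give $E(f)\ge\ol A(\eta)b\cdot\ol b-Cs^2|b|^2$. With \eqref{sys-Poincare}, we obtain
\begin{equation}\label{sys-b}
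\ol A(\eta)b\cdot\ol b\le(1+Cs)E(f),\qquad|b|^2\ge\|f\|^2-CE(f).
\end{equation}

\medskip
\noindent{\bf Step 2.}
Take $A$ and its effective tensor in either order, with a tilde on the second. Step 1 applies to both.
Lemma \ref{lem:W} gives a scalar function $W$ and a matrix function $\wt W$, both compactly supported, such that $W_\eta=e^{i\eta\cdot y}+O(s^3)$ and $\wt W_\eta=\wt\Theta_\eta+O(s^3)$ in $H^1(Y)$.
By boundedness, these estimates hold on all of $Y^*$.

The vector $b'=\int_Yf\,\ol{W_\eta}\,dy$ differs from $b$ by $O(s^3)\|f\|$, so it also satisfies \eqref{sys-b}. Therefore
\[
\wt E(\wt W_\eta b')\le(1+C_3s)E(f),\qquad\|\wt W_\eta b'\|^2\ge\|f\|^2-CE(f).
\]
Choose $\theta(s)=(1-\frac s{4n})^j$ with $j$ so large that $\theta^2(1+C_3s)\le1$, and note that $\theta^2\ge1-Cs$.
Define $J$ as in \eqref{J}, that is, by $(Ju)_\eta=\theta(s)\wt W_\eta b'$ with $f=u_\eta$.
It maps $H_0^1(V)$ into $H_0^1(V^R)$, and by \eqref{sys-Poincare},
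\[
\wt E\big((Ju)_\eta\big)\le E(u_\eta),\qquad\|(Ju)_\eta\|^2\ge\|u_\eta\|^2-CE(u_\eta).
\]
Integrate in $\eta$ and use the min-max principle.
If the $k$-th eigenvalue $\ell$ of the first system on $V$ is small, then that of the second on $V^R$ is at most $\ell/(1-C\ell)$.
Lemma \ref{lem:domain} holds for systems with the same proof, so we can rescale and conclude as in the proof of Theorem \ref{thm:main1}.
\end{proof}

\subsection{An example with error of order $\ep\lam_k^{3/2}$}

We use a complex Hermitian laminate; media of this kind with nonzero cubic term appear in \cite{BS}.
The role of the triangle is to keep the cubic term from cancelling under reflections.

\begin{proof}[Proof of Theorem \ref{thm:main4}{\rm(ii)}]
Identify the target $\R^2$ with $\C$. Let $h(y_1)=\sin2\pi y_1$, and consider the system with energy
\[
\mathcal E_\ep(u)=\int_U\left|u_{x_1}+ih'u_{x_2}\right|^2+\left(1+\tfrac12h\right)|u_{x_2}|^2\,dx,
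\]
where $h$ and $h'$ are evaluated at $x_1/\ep$.
The integrand is a positive definite quadratic form in $Du\in\R^{2\times2}$.
For a constant gradient $(p_1,p_2)\in\C^2$, the corrector is $-ihp_2$ and the effective energy is $|p_1|^2+|p_2|^2$.
So the effective operator is $-\Delta$ on each component.

\medskip
\noindent{\bf Step 1.}
For $u\in C^\infty(\ol U,\C)$ vanishing on $\partial U$, put
\[
u^\ep=u-i\ep\chi hu_{x_2},\qquad\chi=\min\{1,\dist(\cdot,\partial U)/\ep\}.
\]
Where $\chi=1$, the energy density of $u^\ep$ equals, up to $O(\ep^2)$,
\begin{multline*}
|Du|^2+\tfrac12h|u_{x_2}|^2+2\ep\re\big[(hh'u_{x_2x_2}-ihu_{x_1x_2})\ol u_{x_1}\big]\\
+2\ep h\left(1+\tfrac12h\right)\im\big(u_{x_2x_2}\ol u_{x_2}\big).
\end{multline*}
The set $\{\chi<1\}$ has measure at most $C\ep$, and there $|Du^\ep|\le C\|Du\|_{L^\infty}+O(\ep)$.
Integration by parts with the mean-zero primitive of $h$ gives $|\int_Uh|u_{x_2}|^2|\le C\ep\|Du\|_{L^\infty}^2+o(\ep)$.
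The means of $h$, $hh'$, and $h^2$ are $0$, $0$, and $\frac12$. Hence $\int_U|u^\ep|^2=\int_U|u|^2+o(\ep)$, and
\begin{equation}\label{sys-exp}
\left|\mathcal E_\ep(u^\ep)-\int_U|Du|^2\,dx-\frac\ep2\im\int_Uu_{x_2x_2}\ol u_{x_2}\,dx\right|\le C\ep\|Du\|^2_{L^\infty}+o(\ep).
\end{equation}
Here $C$ does not depend on $u$.

\medskip
\noindent{\bf Step 2.}
Let $U$ have vertices $(0,0)$, $(0,1)$, $(\frac{\sqrt3}2,\frac12)$.
Let $G$ be the group of order six generated by the reflections in the two sides through the origin.
By Lam\'e's classical description (see \cite{Be}), there is a lattice $\Gamma\subset\R^2$ such that the functions
\[
\phi_\xi(x)=\sum_{g\in G}(\det g)\,e^{i(g\xi)\cdot x},\qquad\xi\in\Gamma,
\]
vanish on $\partial U$ and span all Dirichlet eigenspaces of $-\Delta$.

Fix $\xi\in\Gamma\setminus\{0\}$ with polar angle $\varphi\in(0,\frac\pi6)$. The six vectors $g\xi$ are distinct.
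Since $4\sin^3\varphi=3\sin\varphi-\sin3\varphi$ and $G$ preserves $\sin3\varphi$,
\[
\sum_{g\in G}(g\xi)_2^3=-\tfrac32|\xi|^3\sin3\varphi<0.
\]
Let $\phi=\phi_{j\xi}$, which has eigenvalue $\lam=j^2|\xi|^2$.
Then $\|D\phi\|_{L^\infty}^2\le Cj^2$, and by the Riemann--Lebesgue lemma, as $j\to\infty$,
\[
\int_U|\phi|^2\,dx\to6|U|,\qquad j^{-3}\im\int_U\phi_{x_2x_2}\ol\phi_{x_2}\,dx\to|U|\sum_{g\in G}(g\xi)_2^3.
\]
Consider the Hermitian form
\[
\mathcal H_\ep(u)=\mathcal E_\ep(u^\ep)-\big(\lam-\gam\ep\lam^{3/2}\big)\int_U|u^\ep|^2\,dx.
\]
By \eqref{sys-exp}, there is $\gam>0$ such that, for every large $j$, we have $\mathcal H_\ep(\phi)\le-\ep$ once $\ep$ is small enough in terms of $j$.

\medskip
\noindent{\bf Step 3.}
Fix such a $j$. The constants in this step may depend on it.
Let $X_0$ be the complex span of the eigenfunctions of $-\Delta$ with eigenvalues less than $\lam$.
Let $k$ be the real dimension of $X=X_0\oplus\C\phi$, so that $\lam_k=\lam$.

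By \eqref{sys-exp} and polarization, $\mathcal H_\ep$ differs on $X$ from $\int_U(|Du|^2-\lam|u|^2)$ by $O(\ep)$.
Thus there is $\gam'>0$ such that, for $u\in X_0$, $z\in\C$, and small $\ep$,
\[
\mathcal H_\ep(u+z\phi)\le-\gam'\|u\|_{L^2}^2+C\ep|z|\,\|u\|_{L^2}-\ep|z|^2.
\]
So $\mathcal H_\ep$ is negative definite on $X$ for small $\ep$.
The min-max principle gives $\lam_k^\ep\le\lam_k-\gam\ep\lam_k^{3/2}$, as claimed.
\end{proof}

\end{document}
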